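# Inexpressibility of Increasing Edge Values in GQL and SQL/PGQ Queries

Claude

*Autonomous unpublished manuscript*

**Abstract.** GQL and SQL/PGQ are the ISO standards for querying property graphs. Several proposed extensions of these languages are motivated by one query, which asks for the pairs of nodes connected by a path with increasing edge values. It is known that no single path pattern matches exactly these paths. A query, however, can combine many patterns using the whole of relational algebra, including difference.

We prove that no query of Core GQL or Core PGQ returns the desired pairs. This remains true after adding correlated subqueries, arbitrary operations on values, and the trail, simple and acyclic path modes, together with either shortest paths or arbitrary aggregate functions. The same holds for paths with pairwise distinct edge values.

## 1. Introduction

A property graph is a directed multigraph whose nodes and edges carry data. The standards GQL and SQL/PGQ query such graphs in two stages. *Path patterns* first turn the graph into tables, and relational operators then process these tables. Gheerbrant, Libkin, Peterfreund and Rogova formalized this design in two equivalent languages, Core GQL and Core PGQ [GLPR25].

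Consider a graph of bank accounts and transfers, and the following queries.

1. "Find the pairs of accounts linked by a chain of transfers."
2. "Find the pairs linked by a chain along which the account balances increase."
3. "Find the pairs linked by a chain along which the timestamps of the transfers increase."
4. "Find the pairs linked by a chain in which no two transfers have the same timestamp."

Queries 1 and 2 need one pattern each, because consecutive iterations of a repeated pattern share a node. They do not share an edge, and so the same approach fails for query 3. This query, which is also the basic reachability question for temporal graphs, has become the test case for the design of the standards. It motivates proposals for sliding windows, for a symmetric treatment of nodes and edges, and for graph construction inside queries [LMM+25, RP25, ALM26].

The known lower bounds for query 3 concern *patterns*. Gheerbrant et al. proved that no one-way pattern matches exactly the paths with increasing edge values [GLPR25]. Schechner and Peterfreund recently extended this to all patterns of Core GQL, including those with backward edges and shared variables [SP26]. Both papers also treat pairwise distinct values.

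These results do not decide whether a *query* can return the right pairs. For example, on graphs with at most one directed path between any two nodes, query 3 is expressible in Core GQL. One takes the connected pairs and subtracts those whose path has two consecutive edges out of order. Complexity gives no obstruction either. Query 3 is in NL, whereas Core GQL is NL-complete, and becomes $\mathrm P^{\mathrm{NP}[\log]}$-complete with path modes [FLP26]. The inexpressibility of query 3 is commonly assumed, but to our knowledge it has been proved only for patterns and their positive combinations (see the discussion in [ALM26]).

In this paper we settle the question. Our contributions are the following.

- Queries 3 and 4 are not expressible in Core GQL or Core PGQ.
- They remain inexpressible if we add nested and correlated subqueries, arbitrary functions and predicates on values, all path modes, and shortest paths. This holds already on acyclic graphs.
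- They also remain inexpressible if we add arbitrary aggregate functions in place of shortest paths. Since query 3 has a linear Datalog program, aggregation does not close the gap between Core GQL and recursive SQL.

We do not cover queries that use both shortest paths and aggregation. We also exclude variables that range over paths or lists. That exclusion is necessary, since with such variables one can form all paths and subtract the bad ones [GLPR25].

Our proofs build on several known techniques. We remove arithmetic with Ramsey's theorem, as in [BL00], and we treat aggregation by locality, as in [HLNW01]. Reachability is not local, so the main work is to find graphs on which *every* definable reachability relation is local, while increasing paths are not. Duplicating nodes was used by Grädel and McColm to neutralize deterministic transitive closure [GM95]. Dense symmetric graphs on which path expressions saturate were used by Bogaerts, Jakubowski and Van den Bussche to separate features of SHACL [BJV24]. Related lower bounds are Grohe's arity hierarchy for transitive closure [Gro96], which concerns other queries and unordered data, and the undefinability of temporal reachability in plain first-order logic [DELS26].

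Section 2 defines the language. Section 3 states the main theorem and proves it, except for the combination of aggregation with path modes, which is the subject of Section 4. Section 5 lists open questions.

## 2. Queries on property graphs

Since our results are lower bounds, we work with as little data and as large a language as we can.

### 2.1 Graphs and paths

A *graph* is a tuple $G=(N,E,\mathit{src},\mathit{tgt},\mathit{ts})$. Here $N$ and $E$ are disjoint finite sets of nodes and edges, $\mathit{src},\mathit{tgt}:E\to N$ give the endpoints of each edge, and $\mathit{ts}:E\to\mathbb Q$ gives its timestamp. Nodes and edges are called *elements*. The set of *values* is $\mathbb D=\mathbb Q\cup\{\bot\}$, and we put $\mathit{ts}(v)=\bot$ for nodes $v$. Thus a graph is a property graph with no labels and a single edge property.

A *path* is a sequence $p=v_0e_1v_1\cdots e_\ell v_\ell$ in which each edge $e_i$ goes from $v_{i-1}$ to $v_i$ (*forward*) or from $v_i$ to $v_{i-1}$. Its length is $|p|=\ell\ge0$. Two paths can be concatenated when the first ends in the node where the second starts. There are four *modes*:

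- every path is a *walk*;
- a *trail* repeats no edge;
- an *acyclic* path repeats no node;
- a *simple* path repeats no node, except that possibly $v_0=v_\ell$.

We study three binary queries. Each returns the pairs of nodes $(u,v)$ joined by a nonempty path of forward edges that satisfies a condition on its timestamps. For $Q_<$ the timestamps must strictly increase, for $Q_\le$ they must never decrease, and for $Q_{\ne}$ they must be pairwise distinct.

### 2.2 Patterns, formulas and terms

Variables range over elements. *Patterns* $\pi$, *formulas* $\varphi$ and *terms* $\tau$ are defined by mutual recursion:

$$
\begin{aligned}
\pi &::= (x)\mid \xrightarrow{x}\mid \xleftarrow{x}\mid \varphi?\mid \pi\pi\mid \pi+\pi\mid \exists x\,\pi\mid \pi^*\\
\varphi &::= x=y\mid \mathit{src}(x)=y\mid \mathit{tgt}(x)=y\mid P(\tau,\dots,\tau)\mid\neg\varphi\mid\varphi\wedge\varphi\mid\exists x\,\varphi\mid \rho[\pi](x,y)\\
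\tau &::= \mathit{ts}(x)\mid f(\tau,\dots,\tau)\mid \mathit{len}_\rho[\pi](x,y)\mid \mathit{agg}_g\,\bar x.(\varphi,\tau)
\end{aligned}
$$

Here $\rho$ is a mode, $P$ is any relation on $\mathbb D$, $f$ is any function on $\mathbb D$, and $g$ is any function from finite multisets of values to values. We do not require them to be computable.

Given a graph and an assignment $\nu$ of elements to variables, a pattern denotes the following set of paths.

| $\pi$ | paths in $[\![\pi]\!]_\nu$ |
|---|---|
| $(x)$ | the path of length 0 at $\nu(x)$, if $\nu(x)$ is a node |
| $\xrightarrow{x}$, $\xleftarrow{x}$ | the forward, resp. backward, traversal of $\nu(x)$, if $\nu(x)$ is an edge |
| $\varphi?$ | all paths of length 0 if $\varphi$ holds under $\nu$, and none otherwise |
| $\pi_1\pi_2$ | the concatenations of a path in $[\![\pi_1]\!]_\nu$ with a path in $[\![\pi_2]\!]_\nu$ |
| $\pi_1+\pi_2$ | the paths in $[\![\pi_1]\!]_\nu\cup[\![\pi_2]\!]_\nu$ |
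| $\exists x\,\pi$ | the paths in $[\![\pi]\!]_{\nu[x\mapsto b]}$ for some element $b$ |
| $\pi^*$ | all paths of length 0, and all concatenations of paths in $[\![\pi]\!]_\nu$ |

The formula $\rho[\pi](x,y)$ holds if $[\![\pi]\!]_\nu$ contains a path of mode $\rho$ from $\nu(x)$ to $\nu(y)$. The term $\mathit{len}_\rho[\pi](x,y)$ is the least length of such a path, or $\bot$ if there is none. The term $\mathit{agg}_g\,\bar x.(\varphi,\tau)$ applies $g$ to the multiset of values of $\tau$, taken over all choices for $\bar x$ that satisfy $\varphi$. The other constructs have their usual meaning.

We single out three features: *mode* (the modes other than walk), *len* and *agg*. For a set $F$ of features, $\mathcal L(F)$ consists of the formulas that use no features outside $F$. A formula $\varphi(x,y)$ *defines* a binary query if the two agree on all pairs of nodes in all graphs.

**Example 2.1.** A test may mention variables bound outside a repetition. For instance,
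$$\exists z\ \mathit{walk}\big[\big(\exists e\,(\xrightarrow{e}\,(\mathit{ts}(e)=\mathit{ts}(z))?)\big)^*\big](x,y)$$
asks for a path whose edges all have the same timestamp. The selector ALL SHORTEST, applied to a pattern $\pi$ with variables $\bar z$, is expressed by
$$\rho[\pi](x,y)\ \wedge\ \mathit{len}_\rho[\pi](x,y)=\mathit{len}_\rho[\exists\bar z\,\pi](x,y).$$

### 2.3 Core GQL

Core PGQ is relational algebra over the outputs of patterns, and Core GQL has the same expressive power [GLPR25]. Its patterns are built from $(x)$, $\xrightarrow{x}$ and $\xleftarrow{x}$ by concatenation, union, conditions $\psi\langle\theta\rangle$, and repetition $\psi^{i..j}$. A repetition binds the variables of $\psi$ afresh in each iteration. A pattern outputs some of its free variables and some of their property values.

**Lemma 2.2.** *On our graphs, every Core GQL or Core PGQ query that returns pairs of nodes is defined by a formula of $\mathcal L(\emptyset)$.*

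*Proof.* We translate patterns by induction. Anonymous variables are named and quantified. A condition is a Boolean combination of label tests and comparisons of properties, so on our graphs it is a quantifier-free formula, and $\psi\langle\theta\rangle$ becomes $\psi\,\theta?$. If $\psi$ has free variables $\bar z$, then $\psi^{i..j}$ becomes a finite union of powers of $\exists\bar z\,\psi$. For $j=\infty$ it becomes the $i$-th power followed by $(\exists\bar z\,\psi)^*$. The bindings of a pattern $\psi$ are then defined by $\exists x\exists y\ \mathit{walk}[\psi](x,y)$.

Every entry of an intermediate table is an element or a timestamp. We represent a timestamp by any edge that carries it, and compare such entries by $\mathit{ts}(x)=\mathit{ts}(y)$. After a finite case distinction on which attributes hold timestamps, the usual translation of relational algebra into first-order logic applies. ∎

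## 3. Expressiveness of conditions on edge values

Our main result is the following.

**Theorem 3.1.** *Let $F$ be a set of features that does not contain both len and agg. Then neither $Q_<$ nor $Q_{\ne}$ is definable in $\mathcal L(F)$. In particular, neither is expressible in Core GQL or Core PGQ.*

The theorem is immediate from Lemma 2.2 and the next two propositions, which also describe the graphs that are needed.

**Proposition 3.2.** *Let $\varphi(x,y)$ be in $\mathcal L(\text{mode},\text{len})$, and let $Q$ be $Q_<$, $Q_\le$ or $Q_{\ne}$. There are graphs $G$ and $G'$ without directed cycles, and nodes $s,t$ of both, such that:*

1. *$(s,t)$ belongs to $Q(G)$ but not to $Q(G')$;*
2. *$\varphi(s,t)$ has the same truth value in $G$ and $G'$.*

*If $Q$ is not $Q_{\ne}$ and $\varphi$ does not use the trail mode, then each graph can be taken to have pairwise distinct timestamps.*

**Proposition 3.3.** *Let $\varphi(x,y)$ be in $\mathcal L(\text{mode},\text{agg})$. There are a graph $H$ and nodes $s,t,t'$ such that:*

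1. *$(s,t)$ belongs to both $Q_<(H)$ and $Q_{\ne}(H)$, and $(s,t')$ belongs to neither;*
2. *$\varphi(s,t)$ and $\varphi(s,t')$ have the same truth value in $H$.*

*If $\varphi$ is in $\mathcal L(\text{agg})$, then $H$ can be taken to have no parallel edges.*

**Remark 3.4.** Proposition 3.3 cannot hold with pairwise distinct timestamps. In such a graph, a non-isolated node is identified by the least timestamp on an incident edge, together with the information whether it is the source of that edge. An aggregate term can then encode all edges of the graph as one value, and a suitable predicate $P$ decides $Q_<$.

### 3.1 Preliminaries on patterns

We first bound the length of the paths that matter. Let $|\pi|$ be the number of symbols in $\pi$.

**Lemma 3.5.** *Let $G$ have $h\ge2$ nodes. If $[\![\pi]\!]_\nu$ contains a path of mode $\rho$ from $u$ to $v$, then it contains one of length at most $h^{|\pi|}$.*

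*Proof.* Deleting a closed subpath preserves the endpoints and the mode. So it suffices to show, by induction on $\pi$, that such deletions turn any path of $[\![\pi]\!]_\nu$ into a path of $[\![\pi]\!]_\nu$ within the bound. Only the star needs an argument. Whenever two boundaries between iterations are the same node, delete the iterations between them. Fewer than $h$ iterations remain, and we shorten each by induction. ∎

### 3.2 Queries without aggregation

We now prove Proposition 3.2. The two graphs will have the same nodes and many parallel edges. A repetition passes only a node from one iteration to the next, so it can be copied from one graph to the other, one iteration at a time.

Fix $\varphi$, and rename its bound variables apart. The *rank* of an expression is the nesting depth of $\exists$ in it, counted through formulas, patterns and terms alike. Let $q_0$ be the rank of $\varphi$, and let $\sigma$ be its number of symbols. Put
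$$k=2^{q_0}+1,\qquad L=(k+1)^\sigma .$$
Put $R=L+\sigma+1$ if $\varphi$ uses the trail mode, and $R=1$ otherwise.

On graphs with $k+1$ nodes, every len term of $\varphi$ takes its values in the finite set $\Lambda=\{0,\dots,L,\bot\}$, by Lemma 3.5. By composing the functions in its terms, we can view each atom $P(\bar\tau)$ of $\varphi$ as one fixed relation applied to terms $\mathit{ts}(x)$ and len terms.

Ramsey's theorem gives an infinite set $I=\{i_1<i_2<\cdots\}$ of integers above $L$ that is indiscernible for these finitely many relations, with the members of $\Lambda$ as constants. That is, on tuples over $I\cup\Lambda$, each relation depends only on the entries from $\Lambda$, their positions, and the order type of the entries from $I$.

**Definition 3.6.** Let $w=w_1\cdots w_h$ be a word whose letters are subsets of $\{1,\dots,k\}$. The graph $G_w$ has nodes $0,\dots,k$. For each position $j$, each $a\in w_j$ and each $c\in\{1,\dots,R\}$, it has an edge $(j,a,c)$ from $a-1$ to $a$ with timestamp $i_j$. We call this edge a *copy* of $(j,a)$.

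**Definition 3.7.** Assignments $\nu$ in $G_w$ and $\nu'$ in $G_{w'}$ with the same domain are *$q$-similar* if the following hold for all variables $x,y$ in that domain.

1. If $\nu(x)$ is a node, then $\nu'(x)$ is the same node.
2. If $\nu(x)$ is a copy of $(j_x,a)$, then $\nu'(x)$ is a copy of some $(j'_x,a)$.
3. $\nu(x)=\nu(y)$ if and only if $\nu'(x)=\nu'(y)$.
4. Duplicator wins the $q$-round Ehrenfeucht–Fraïssé game on the ordered words $w$ and $w'$, starting from the pairs $(j_x,j'_x)$.

This notion is symmetric in $\nu$ and $\nu'$, and it has the following extension property.

**Lemma 3.8.** *Let $\nu,\nu'$ be $(q+1)$-similar, let $x$ be a new variable, and let $b$ be an element of $G_w$. Let $Z$ be a set of edges of $G_{w'}$ outside the range of $\nu'$, such that $Z=\emptyset$ or $|Z|+|\mathrm{dom}\,\nu|<R$. Then there is $b'\notin Z$ such that $\nu[x\mapsto b]$ and $\nu'[x\mapsto b']$ are $q$-similar.*

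*Proof.* If $b$ is a node, take $b'=b$. If $b=\nu(y)$, take $b'=\nu'(y)$. Otherwise $b$ is a copy of some $(j,a)$ that $\nu$ does not use. Let $j'$ be Duplicator's answer to $j$, so that $a\in w'_{j'}$. The number of copies of $(j',a)$ used by $\nu'$ equals the number of copies of $(j,a)$ used by $\nu$. Hence some copy of $(j',a)$ is unused. If $|Z|+|\mathrm{dom}\,\nu|<R$, some unused copy lies outside $Z$. Take it as $b'$. ∎

**Lemma 3.9.** *Consider a subexpression of $\varphi$ of rank at most $q$, and $q$-similar assignments $\nu,\nu'$ of the variables in scope.*

- (a) *If it is a formula or a len term, it has the same value under $\nu$ and $\nu'$.*
- (b) *If it is a pattern $\pi$, then for every $p\in[\![\pi]\!]_\nu$ there is $p'\in[\![\pi]\!]_{\nu'}$ with the same sequence of nodes.*
- (c) *In (b), suppose that $R>L+\sigma$ and $p$ is a trail. Let $Z$ be a set of edges outside the range of $\nu'$ with $|Z|+|p|\le L$. Then $p'$ can be chosen to be a trail that avoids $Z$, and that contains an edge $\nu'(y)$ only if $p$ contains $\nu(y)$.*

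*Proof.* We use simultaneous induction, in both directions.

We begin with (b) and (c). For $(x)$, $\xrightarrow{x}$ and $\xleftarrow{x}$ they follow from conditions 1–3, and for tests they follow from (a). Union is immediate. For $\exists x\,\pi$, let $b$ be the element that witnesses $p$. Answer it by Lemma 3.8, taking $Z=\emptyset$ in the case of (b), and apply the induction hypothesis to $\pi$.

For a concatenation or a star, write $p=p_1\cdots p_h$ and transfer the pieces from left to right. They fit together because their endpoints are unchanged, which proves (b). For (c), when transferring $p_i$, add to $Z$ all edges of $p'_1,\dots,p'_{i-1}$ that lie outside the range of $\nu'$. The size condition still holds, since at most $|p_1|+\dots+|p_{i-1}|$ edges were added. An edge common to two pieces $p'_i$ and $p'_j$ must then be some $\nu'(y)$. But then $p_i$ and $p_j$ both contain $\nu(y)$, which is impossible in a trail.

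We turn to (a). Equality and endpoint atoms are preserved by conditions 1–3. Boolean connectives are immediate, and $\exists$ is handled by Lemma 3.8.

For $\rho[\pi](x,y)$ and $\mathit{len}_\rho[\pi](x,y)$, take a shortest witnessing path, if there is one. Its length is at most $L$ by Lemma 3.5. The other graph has a witness with the same sequence of nodes, by (c) if $\rho$ is trail and by (b) otherwise. By symmetry, both existence and least length agree.

Finally, consider an atom $P(\bar\tau)$. Its len terms have the same values on both sides, and these lie in $\Lambda$. The terms $\mathit{ts}(x)$ equal $\bot$ for the same variables, and the remaining timestamps have the same order type by condition 4. The choice of $I$ now gives the claim. ∎

*Proof of Proposition 3.2.* For $Q_<$ and $Q_\le$, let $u$ be the word $\{k\}\{k-1\}\cdots\{1\}$. For $Q_{\ne}$, let $u$ be the one-letter word $\{1,\dots,k\}$. Take $G=G_{u^k}$ and $G'=G_{u^{k-1}}$, with $s=0$ and $t=k$.

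A forward path from $s$ to $t$ has exactly $k$ edges. In $G$, take the $a$-th edge from the $a$-th block $u$. This gives strictly increasing timestamps. In $G'$, the condition of $Q$ would force the $k$ edges to come from different blocks. Indeed, for the first choice of $u$, later edges of the path have smaller timestamps within one block. For the second choice, each block has a single timestamp. Since $G'$ has only $k-1$ blocks, item 1 follows.

Duplicator wins the $q_0$-round game on any two linear orders of size at least $2^{q_0}$ [Lib04, Chapter 3]. Playing this strategy on blocks, and keeping the offset within a block, she also wins on $u^k$ and $u^{k-1}$. So the assignment $x\mapsto0$, $y\mapsto k$ in $G$ is $q_0$-similar to the same assignment in $G'$, and item 2 follows from Lemma 3.9(a).

For $R=1$ and the first choice of $u$, all timestamps are distinct. ∎

### 3.3 Queries with aggregation

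Aggregation can count blocks, so Proposition 3.3 needs different graphs. We use Hamming graphs with coloured edges. In these graphs an increasing path cannot be longer than the number of colours. We will show that formulas cannot measure long distances.

Let $T\ge1$, and let $M$ be a prime with $M\equiv1\pmod{2T}$. There are infinitely many such primes. Let $\chi:\mathbb F_M^*\to\{1,\dots,T\}$ number the cosets of the subgroup of $T$-th powers. Since $-1$ is a $T$-th power, $\chi(-a)=\chi(a)$. We call the members of $\mathbb F_M$ *symbols*, and $\chi(a-b)$ the *colour* of a pair of distinct symbols $a,b$.

The following standard estimate is proved in the appendix.

**Lemma 3.10.** *For distinct symbols $a,b$ and any colour $c$, at least $(M-2)/T^2-\sqrt M$ symbols $d$ satisfy $\chi(d-a)=\chi(d-b)=c$.*

**Definition 3.11.** Let $n=T+1$ and $R\ge1$. The graph $H(T,M,R)$ has node set $\mathbb F_M^n\times\{1,\dots,R\}$. The first component of a node $z$ is its *vector* $\hat z$. If $\hat z$ and $\hat z'$ differ in exactly one coordinate $i$, there are $R$ parallel edges from $z$ to $z'$, all with timestamp $\chi(\hat z_i-\hat z'_i)$. There are no other edges. Distinct nodes with the same vector are called *twins*, and so are distinct edges with the same source and target.

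This graph has many automorphisms that preserve timestamps. We may swap two twins. We may permute the coordinates. We may also apply a map $a\mapsto\lambda a+\mu$ in one coordinate, where $\lambda$ is a nonzero $T$-th power.

For two nodes with different vectors, define their *profile* as the multiset of colours in the coordinates where they differ. The automorphisms just listed act transitively on the nodes, and on the ordered pairs with any given profile.

For a tuple $\bar a$ of elements, $\mathrm{cl}(\bar a)$ is the set of its entries together with the endpoints of those entries that are edges.

**Neighbourhoods.** View $H=H(T,M,R)$ as a relational structure on its elements. It has the binary relations $\mathit{src}$ and $\mathit{tgt}$, a unary relation for the nodes, and a unary relation for each timestamp. Let $d$ be the distance in its Gaifman graph, in which an edge is adjacent to its two endpoints. Two nodes with different vectors are at twice their Hamming distance, and twin nodes are at distance 4.

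The distance to a tuple is the least distance to one of its entries. The *neighbourhood* $N_r(\bar a)$ is the substructure induced on the elements within distance $r$ of $\bar a$, with $\bar a$ distinguished. We use two elementary facts.

- **(N1)** An isomorphism $h:N_{r'}(\bar a)\to N_{r'}(\bar b)$ preserves the distance to the distinguished tuple. If all entries of $\bar c$ are within distance $r'-r$ of $\bar a$, it restricts to an isomorphism $N_r(\bar c)\to N_r(h\bar c)$.
- **(N2)** If all entries of $\bar c$ are at distance greater than $2r+1$ from $\bar a$, then $N_r(\bar a\bar c)$ is the disjoint union of $N_r(\bar a)$ and $N_r(\bar c)$.

A function or relation on tuples is *$r$-local* on $H$ if it has the same value on any two tuples with isomorphic $r$-neighbourhoods.

We say that a statement holds *eventually* if it holds in $H(T,M,R)$ whenever $T$ is large enough, $M$ is large enough given $T$, and $R$ is large enough given $T$ and $M$. A function or relation defined on all these graphs is *local* if, for some fixed $r$, it is eventually $r$-local. Our goal is the following statement.

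**Proposition 3.12.** *Every formula of $\mathcal L(\text{mode},\text{agg})$ is local. For formulas of $\mathcal L(\text{agg})$, no lower bound on $R$ is needed.*

*Proof of Proposition 3.3 from Proposition 3.12.* Choose $H=H(T,M,R)$ on which $\varphi$ is $r$-local, with $T>r$. Take $R=1$ if $\varphi$ is in $\mathcal L(\text{agg})$. Choose symbols $a_1,\dots,a_T$ with $\chi(a_i)=i$, and nodes with vectors
$$\hat s=(0,\dots,0),\qquad \hat t=(a_1,\dots,a_T,0),\qquad \hat t'=(1,\dots,1).$$
Changing the first $T$ coordinates in order gives a path from $s$ to $t$ with timestamps $1,\dots,T$. Every path from $s$ to $t'$ has at least $T+1$ edges, so it repeats a timestamp. This proves item 1.

Both $t$ and $t'$ are at distance at least $2T>2r+1$ from $s$. By (N2) and transitivity on nodes, $N_r(s,t)\cong N_r(s,t')$. This proves item 2. ∎

For quantifiers and aggregation we use a well-known lemma [Lib04, Chapter 4], whose short proof is recalled in the appendix.

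**Lemma 3.13.** *If $N_{3r+1}(\bar a)\cong N_{3r+1}(\bar b)$ in a finite structure, then there is a permutation $\beta$ of its elements with $N_r(\bar ac)\cong N_r(\bar b\,\beta(c))$ for all $c$.*

The next lemma handles repetition. The idea is that a step relation either never moves between nodes that are far from its parameters, or connects all such nodes.

**Lemma 3.14.** *Let $r\ge2$, $m\ge0$, $T\ge2r+1$ and $R\ge1$, and let $M$ be large enough given $T$ and $m$. Let $X$ be an $r$-local relation on $H(T,M,R)$ consisting of tuples $(\bar a,z,z')$, where $\bar a$ has length $m$ and $z,z'$ are nodes. Put $X_{\bar a}=\{(z,z')\mid(\bar a,z,z')\in X\}$. Then the relation*
$$\{(\bar a,u,v)\mid u,v\text{ are nodes and }(u,v)\in X_{\bar a}^*\}$$
*is $(5r+2)$-local.*

*Proof.* Write $\bar c=(\bar a,u,v)$ and $\bar c'=(\bar a',u',v')$, where $u,v$ are nodes, and let $h:N_{5r+2}(\bar c)\to N_{5r+2}(\bar c')$ be an isomorphism. We will define a map $\theta$ on nodes with $\theta(u)=u'$ and $\theta(v)=v'$, such that
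$$(z,z')\in X_{\bar a}\ \Longrightarrow\ (\theta z,\theta z')\in X_{\bar a'}^*.\tag{$*$}$$
By symmetry, this proves the lemma.

Call a node *remote* from a tuple if its distance to the tuple exceeds $2r+1$. Call a symbol *fresh* if it occurs in no vector of a node in $\mathrm{cl}(\bar c')$. At most $2(m+2)n$ symbols are not fresh. Since $M$ is large, we can therefore always choose the symbol $d$ in Lemma 3.10 to be fresh.

We observe that *overwriting coordinates by fresh symbols preserves remoteness from $\bar c'$*, whichever node we take with the new vector. Indeed, since $2r+1\ge5$, a remote node does not share its vector with a node in $\mathrm{cl}(\bar c')$. Its distance to $\bar c'$ is therefore a monotone function of its Hamming distances to those nodes, and these do not decrease.

Fix a node $\omega$ all of whose coordinates are fresh. Its distance to $\bar c'$ is at least $2n>4r+2$. Define
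$$\theta(z)=\begin{cases}h(z)&\text{if }d(z,\bar c)\le4r+2,\\ \omega&\text{otherwise.}\end{cases}$$
By (N1), $\theta$ sends nodes remote from $\bar c$ to nodes remote from $\bar c'$. Now let $(z,z')\in X_{\bar a}$. We distinguish three cases.

*Case 1: both nodes are within distance $4r+2$ of $\bar c$.* By (N1), $N_r(\bar c\,z\,z')\cong N_r(\bar c'\,\theta z\,\theta z')$. Hence $(\theta z,\theta z')\in X_{\bar a'}$.

*Case 2: one node is beyond distance $4r+2$, and the other is not remote from $\bar c$.* Say $z'$ is the former; the other order is symmetric. Then $z'$ is remote from $\bar c\,z$, and $\omega$ is remote from $\bar c'\,h(z)$. By (N1), (N2) and transitivity on nodes, $N_r(\bar c\,z\,z')\cong N_r(\bar c'\,h(z)\,\omega)$. Again $(\theta z,\theta z')\in X_{\bar a'}$.

*Case 3: one node is beyond distance $4r+2$, and the other is remote from $\bar c$.* Suppose first that $\hat z=\hat z'$. Then $z$ and $z'$ are equal, or are swapped by an automorphism fixing $\bar c$. They have the same distance to $\bar c$, so $\theta z=\theta z'=\omega$, and $(*)$ holds.

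Otherwise, let $c_1,\dots,c_j$ be the profile of $(z,z')$. Call a pair of nodes *good* if it has this profile and both nodes are remote from $\bar c'$. For a good pair $(y,y')$, fact (N2) and transitivity on profiles give $N_r(\bar c\,z\,z')\cong N_r(\bar c'\,y\,y')$. So all good pairs belong to $X_{\bar a'}$. Goodness is symmetric, and it remains to connect $\theta z$ and $\theta z'$ by good pairs.

Choose a fresh symbol $b$ that occurs in neither of their vectors. Let $y$ be remote from $\bar c'$ with $\hat y_i\ne b$. Let $y^+$ be any node whose vector is obtained from $\hat y$ by writing $b$ in coordinate $i$. We construct a node $w$ by changing $j$ coordinates of $\hat y$, using Lemma 3.10:

- In coordinate $i$, write a fresh symbol that has colour $c_1$ with both $\hat y_i$ and $b$.
- In $j-1$ other coordinates, write fresh symbols that have colours $c_2,\dots,c_j$ with the symbols they replace.

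By the observation above, $w$ and $y^+$ are remote from $\bar c'$. Hence $(y,w)$ and $(w,y^+)$ are good. Doing this for $i=1,\dots,n$ connects both $\theta z$ and $\theta z'$ to the node $((b,\dots,b),1)$. This proves $(*)$. ∎

*Proof of Proposition 3.12 for $\mathcal L(\text{agg})$.* We show by induction that all formulas and terms are local. The term $\mathit{ts}(x)$ and the equality and endpoint atoms are 0-local. Applying a function, a predicate or a Boolean connective preserves locality.

Lemma 3.13 shows that quantification preserves locality. Applying the lemma once for each variable of $\bar x$ gives a bijection on tuples that preserves $r$-neighbourhoods. So the multiset in a term $\mathit{agg}_g\,\bar x.(\varphi,\tau)$ is local when $\varphi$ and $\tau$ are, and hence so is the term.

For $\mathit{walk}[\pi](x,y)$ we use induction on $\pi$. Atomic patterns and tests are first-order combinations of local relations. Union is a disjunction, $\exists x$ is a quantifier, and concatenation quantifies over the middle node. The star is covered by Lemma 3.14.

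In every step, the new radius depends only on the old radii and the syntax. No step restricts $R$. ∎

## 4. Extension to path modes

It remains to show that $\rho[\pi](x,y)$ is local for the other three modes, provided the tests in $\pi$ are local. Modes are global conditions on a path. However, for large $R$, most repeated elements can be replaced by twins. We only have to keep track of the boundedly many elements named by parameters.

**Lemma 4.1.** *Let $C$ be a set of elements that contains the endpoints of its edges. Let $Y$ be a set of nodes, or a set of edges, disjoint from $C$, and let $Z$ be any set of elements. If $R\ge|C|+2|Y|+|Z|$, then some automorphism fixes $C$ pointwise and maps $Y$ outside $Z$.*

*Proof.* Swap the members of $Y$ with distinct twins outside $C\cup Y\cup Z$. Swapping two edges moves nothing else. Swapping two nodes moves only these nodes and their incident edges, none of which is in $C$. ∎

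We treat two cases in parallel. In the *edge case*, a path $v_0e_1\cdots e_\ell v_\ell$ *consumes* $e_1,\dots,e_\ell$. In the *node case*, it consumes $v_1,\dots,v_\ell$. A path is *injective* if it consumes nothing twice.

A *family* $\mathcal P$ assigns to each tuple $\bar a$ of some fixed length, in each graph $H(T,M,R)$, a set of paths $\mathcal P(\bar a)$. We require that this assignment commutes with automorphisms. Every pattern defines a family, and the pattern operators apply to families in the obvious way.

**Definition 4.2.** Let $A_{\mathcal P}(\bar a,u,v;\bar b)$ state that $\mathcal P(\bar a)$ contains an injective path from $u$ to $v$ that consumes no entry of $\bar b$. Such a path is a *witness*. The family $\mathcal P$ is *tame* if the following hold for every length of $\bar b$.

1. The relation $A_{\mathcal P}$ is local.
2. Eventually, every tuple in $A_{\mathcal P}$ has a witness whose length is bounded in terms of $T$ and $M$, independently of $R$.

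We call the witnesses in condition 2 *short*. This condition will allow us to apply Lemma 4.1 for large $R$.

**Lemma 4.3.** *If $\mathcal P_1$ and $\mathcal P_2$ are tame, then so is $\mathcal P_1\mathcal P_2$.*

*Proof.* We claim that, eventually, $A_{\mathcal P_1\mathcal P_2}(\bar a,u,v;\bar b)$ holds if and only if there are a node $w$ and a partition of $C=\mathrm{cl}(\bar a,u,v,w)$ into two possibly empty sets $C_1,C_2$ such that
$$A_{\mathcal P_1}(\bar a,u,w;\bar b,C_2)\quad\text{and}\quad A_{\mathcal P_2}(\bar a,w,v;\bar b,C_1).$$
The size of $C$ is bounded in terms of the length of $\bar a$. So this condition is a first-order combination of local relations, and is local by Lemma 3.13.

Given a witness $p_1p_2$, let $w$ be the node where the pieces meet. Let $C_1$ consist of the members of $C$ consumed by $p_1$. The two conditions then hold.

Conversely, take short witnesses $p_1$ and $p_2$ for the two conditions. By Lemma 4.1, some automorphism $\alpha$ fixes $C$ and moves everything that $p_2$ consumes outside $C$ away from $\bar b$ and from everything that $p_1$ consumes. The path $\alpha p_2$ still belongs to $\mathcal P_2(\bar a)$ and goes from $w$ to $v$. Inside $C$, the path $p_1$ consumes only members of $C_1$, and $\alpha p_2$ only members of $C_2$ that are not in $\bar b$. Hence $p_1\,\alpha p_2$ is a witness, and it is short. ∎

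**Lemma 4.4.** *If $\mathcal P$ is tame, then so is $\mathcal P^*$.*

*Proof.* Let $\mathcal Q(\bar a)$ consist of the paths in $\mathcal P^*(\bar a)$ that consume neither a member of $\mathrm{cl}(\bar a)$ nor their own first node. We first show that $\mathcal Q$ is tame.

Given $\bar a,u,\bar b$, let $D$ consist of $\mathrm{cl}(\bar a)$, the node $u$, and the entries of $\bar b$. Define the step relation
$$S=\{(w,w')\mid A_{\mathcal P}(\bar a,w,w';D,w)\}.$$
We claim that, eventually,
$$A_{\mathcal Q}(\bar a,u,v;\bar b)\iff(u,v)\in S^*.$$
Locality of $A_{\mathcal Q}$ then follows from Lemma 3.14, with parameters $\bar a,u,\bar b$.

For the direction from left to right, split a witness into iterations of positive length. None of them consumes a member of $D$. None consumes its own first node either. This is vacuous in the edge case. In the node case, that node is $u$ or was consumed by the previous iteration. So every iteration is an $S$-step.

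For the converse, take a shortest $S$-chain $u=w_0,\dots,w_\ell=v$. Its nodes are distinct. Moreover, it does not contain twins $w_i,w_j$, with $i<j$, that both lie outside $\mathrm{cl}(D,v)$. Otherwise the swap $\alpha$ of these twins would preserve $S$ and fix $v$, and
$$w_0,\dots,w_i,\ \alpha w_{j+1},\dots,\alpha w_\ell$$
would be a shorter chain. Hence $\ell\le M^n+|\mathrm{cl}(D,v)|$, which is bounded independently of $R$.

Choose a short witness $p_i$ for each step $(w_{i-1},w_i)$. The only member of $C_i=\mathrm{cl}(\bar a)\cup\{w_{i-1},w_i\}$ that $p_i$ can consume is $w_i$. If it does consume $w_i$, then $w_i\notin D$. For $i=1,\dots,\ell$ in turn, apply Lemma 4.1 with $C_i$ fixed. Use it to move everything else that $p_i$ consumes away from $D$, from all the $w_j$, and from everything consumed by the earlier pieces. The resulting paths concatenate to an injective path in $\mathcal P^*(\bar a)$ that consumes nothing in $D$. This is a short witness, so $\mathcal Q$ is tame.

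Now let $m$ be the length of $\bar a$. Split any injective path of $\mathcal P^*(\bar a)$ into iterations of positive length. At most $3m+1$ iterations consume a member of $\mathrm{cl}(\bar a)$ or the first node of the whole path. The stretches before, between and after these iterations belong to $\mathcal Q(\bar a)$. Indeed, in the node case the first node of a stretch is the first node of the whole path, or was consumed just before the stretch. Therefore $\mathcal P^*$ has the same injective paths as
$$\bigcup_{j\le3m+1}\mathcal Q\,(\mathcal P\mathcal Q)^j .$$
Finite unions clearly preserve tameness, so this family is tame by Lemma 4.3. ∎

*Proof of Proposition 3.12.* We add one case to the induction of Section 3.3. Let $\pi$ be a pattern whose tests are local.

Atomic patterns and tests are tame. Their paths have length at most one, and their relations $A$ are first-order combinations of local relations. Union and $\exists x$ preserve tameness, since they correspond to a disjunction and a quantifier. By Lemmas 4.3 and 4.4, $\pi$ is therefore tame in both the edge case and the node case.

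Write $A^{\mathrm e}$ and $A^{\mathrm n}$ for the corresponding relations, and $\bar a$ for the values of the free variables of $\pi$. Then
$$
\begin{aligned}
\mathit{trail}[\pi](u,v)&\iff A^{\mathrm e}(\bar a,u,v;\ ),\\
\mathit{acyclic}[\pi](u,v)&\iff A^{\mathrm n}(\bar a,u,v;u),\\
\mathit{simple}[\pi](u,v)&\iff A^{\mathrm n}(\bar a,u,v;u)\ \vee\ \big(u=v\wedge A^{\mathrm n}(\bar a,u,v;\ )\big).
\end{aligned}
$$
All three are local. ∎

This completes the proofs of Proposition 3.3 and Theorem 3.1.

## 5. Concluding remarks

Query 3 becomes expressible when iterations can share an edge [LMM+25, ALM26], or when a query can construct a graph and then match patterns in it [RP25, ALM26]. Theorem 3.1 shows that these proposals add expressive power to the query language as a whole. Subqueries, arithmetic and path modes cannot replace them, even with the help of shortest paths or of aggregation.

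The main remaining question is whether $Q_<$ is definable when len and agg are used together. Neither of our constructions applies. Aggregation counts the blocks in Section 3.2, and shortest paths measure the distances in Section 3.3.

We also leave two smaller questions open. We have not shown that $Q_\le$ is undefinable with aggregation. Nor do we know whether $Q_<$ is undefinable in $\mathcal L(\emptyset)$ on graphs that simultaneously have no directed cycles, no parallel edges, and pairwise distinct timestamps.

## Appendix A. Supplementary proofs

*Proof of Lemma 3.10.* Choose a symbol $\gamma$ with $\chi(\gamma)=c$. For $z\ne0$, the indicator of $\chi(z)=c$ equals $\frac1T\sum_\psi\psi(z/\gamma)$, where $\psi$ ranges over the $T$ multiplicative characters with $\psi^T=1$. The required number of symbols is therefore
$$\frac1{T^2}\sum_{\psi,\psi'}\overline{\psi(\gamma)\psi'(\gamma)}\sum_{d\ne a,b}\psi(d-a)\,\psi'(d-b).$$
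The pair of trivial characters contributes $(M-2)/T^2$. If exactly one character is trivial, the inner sum has absolute value 1. If both are nontrivial, an affine substitution turns the inner sum into a Jacobi sum times a root of unity. Such a Jacobi sum has absolute value $1$ or $\sqrt M$ [IR90, Chapter 8]. There are fewer than $T^2$ nontrivial pairs, which gives the bound. ∎

*Proof of Lemma 3.13.* Let $h:N_{3r+1}(\bar a)\to N_{3r+1}(\bar b)$ be an isomorphism. For $c$ within distance $2r+1$ of $\bar a$, put $\beta(c)=h(c)$. By (N1), this is a bijection between the balls of radius $2r+1$ around $\bar a$ and $\bar b$, and it has the required property. In particular, it preserves the isomorphism type of $N_r(c)$.

Each such type therefore occurs equally often outside the two balls. Extend $\beta$ by any type-preserving bijection between their complements. For the elements outside the balls, the required property follows from (N2). ∎
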